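\documentclass[a4paper]{amsart}
\usepackage{amssymb,a4wide,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\HP}{\mathbb{H}P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{exa}[lem]{Example}
\newtheorem{rem}[lem]{Remark}
\newtheorem{set}[lem]{Setting}

\begin{document}

\title{A short construction of scalar positive immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Florit and Hanke proved that if a closed simply connected manifold of dimension $n\geq5$ carries metrics of positive scalar curvature, then one of them is induced by an immersion into a Euclidean space whose dimension exceeds $2n-1$ by at most twelve.

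We give a short proof of their theorem, in which the extrinsic surgery is reduced to one explicit profile and one curvature estimate. The proof also lowers the target dimension to $2n$, which is the best bound of this form, and to $2n-1$ for spin manifolds.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Gromov--Lawson \cite{GL} and Stolz \cite{St}, positive scalar curvature is understood on closed simply connected manifolds $M$ of dimension $n\geq5$. Such a metric always exists if $M$ is not spin, and for spin manifolds it exists exactly when Hitchin's invariant $\alpha(M)\in\mathrm{KO}^{-n}$ \cite{Hi} vanishes. This note is concerned with inducing such metrics from Euclidean spaces of small dimension. Manifolds and maps are smooth throughout.

\begin{dfn}[\cite{FH}]
An immersion $f\colon M\to\R^N$ is called \emph{scalar positive} if the scalar curvature $\scal_f$ of the pulled back Euclidean metric is everywhere positive.
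\end{dfn}

Nash's theorem \cite{Na} provides such immersions with $N$ quadratic in $n$. Florit and Hanke \cite[Theorem 1.2]{FH} showed that for the manifolds above one can take $N=2n-1+\delta(n)$, with
\[
\delta(n)=\max\{0,13-\beta(n+6)\}\ \text{ for spin $M$},\qquad
\delta(n)=\max\{0,9-\beta(n+4)\}\ \text{ for non-spin $M$},
\]
where $\beta(j)$ counts the ones among the binary digits of $j$. We give a simpler proof, which yields the following stronger statement.

\begin{thm}\label{main}
Let $M$ be a closed simply connected $n$-manifold, $n\geq5$, which is either not spin, or spin with $\alpha(M)=0$. Then $M$ has a scalar positive immersion into $\R^N$ for
\[
N=\begin{cases}2n-1,&\text{if $M$ is spin or $\beta(n+4)\geq9$},\\ 2n,&\text{otherwise}.\end{cases}
\]
\end{thm}

In the second case $\delta(n)\geq1$. So $N\leq 2n-1+\delta(n)$ always holds, and Theorem \ref{main} contains the theorem of Florit and Hanke.

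\begin{exa}
Let $m\geq4$ be a power of two. It is shown in \cite[Example 1.3]{FH} that $\CP^m$ has no scalar positive immersion into $\R^{4m-1}$. Theorem \ref{main} gives one into $\R^{4m}$, so the bound $2n$ is optimal for these manifolds.
\end{exa}

The geometric heart of the matter is the following result, \cite[Theorem 1.6]{FH}, which carries the surgery theorem of Gromov--Lawson \cite{GL} and Schoen--Yau \cite{SY} over to immersions. We prove it from scratch.

\begin{thm}\label{surgery}
Suppose that the $n$-manifold $M$ has a scalar positive immersion $f$ into $\R^N$, and that $\hat M$ results from surgery on a $d$-sphere $S\subset M$, where $d\leq n-3$ and $N\geq n+d+2$. Then $\hat M$ has a scalar positive immersion into $\R^N$ which equals $f$ away from any prescribed neighborhood of $S$.
\end{thm}

The overall plan is that of \cite{FH}: immerse bundles of projective planes by means of the Veronese embedding, and then attach handles along the mean curvature direction. We use the same bordism theorems, stated in Section \ref{sec:surgery}; they say nothing about immersions. The simplification lies in two places.

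First, the surgery in \cite{FH} starts with a two-step deformation of $f$, continues with a bending along a solution of a differential equation, and uses the local flexibility lemma of B\"ar--Hanke \cite{BH} for both. All of this is replaced by Proposition \ref{neck}, a single estimate for rescaled copies of a profile that is explicit up to one smoothing. Second, the projective plane bundles are immersed in \cite{FH} with the help of Cohen's solution of the immersion conjecture \cite{Co}. We observe that the obstructions live on the base of the bundle, whose dimension is small. Connectivity of Stiefel manifolds then suffices, except for one obstruction class, which vanishes by a classical theorem of Massey \cite{Ma}. No $h$-principle is needed.

Necks of revolution go back to \cite{GL}, and handle attachment to hypersurfaces under a curvature condition to Lawson--Michelsohn \cite{LM}; see also \cite[Section 1.3]{Gr}. Explicit profiles for intrinsic surgery appear in the recent work of Frenck--Hanke--Hirsch \cite[Section 5]{FHH}.

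Section \ref{sec:scaling} treats the projective plane bundles and the thin tubes used as handles. Section \ref{sec:neck} contains the neck estimate. In Section \ref{sec:surgery} we assemble these pieces and prove Theorems \ref{surgery} and \ref{main}.

\section{Scalar positive immersions via rescaling}\label{sec:scaling}

This section provides the immersions from which the surgeries start.

\medskip

For a symmetric matrix $a$ with entries in a Euclidean space put $Q(a):=|\tr a|^2-|a|^2$, where $|a|^2=\sum|a_{ij}|^2$. If $\alpha_f$ is the second fundamental form of an immersion $f$ into $\R^N$, written in an orthonormal basis, then the Gauss equation reads
\begin{equation}\label{gauss}
\scal_f=Q(\alpha_f).
\end{equation}
In particular, being a scalar positive immersion is an open condition on $2$-jets, and it is invariant under homotheties of $\R^N$.

We write $\nu_f$ for the normal bundle of $f$, and we use two standard facts. The Stiefel manifold $V_s(\R^j)$ of orthonormal $s$-frames is $(j-s-1)$-connected. By Whitney's general position theorem \cite{Wh}, a map from a $j$-manifold to $\R^N$, $N\geq2j$, that is an immersion near a (possibly empty) closed set agrees near this set with a global immersion.

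\begin{set}\label{bundle}
Let $E\to B$ be a Euclidean vector bundle of rank $m$ over an $\ell$-manifold without boundary, and identify $B$ with the zero section. Let $V\subset E$ be a subset which takes the form $U\times X$ in suitable local orthogonal trivializations $E|_U\cong U\times\R^m$, for a fixed compact submanifold $X\subset\R^m$ without boundary.
\end{set}

The next statement is a variant of \cite[Proposition 2.3]{FH}.

\begin{prop}[Rescaling]\label{scaling}
Let $K\subset B$ be compact and let $\Phi$ map a neighborhood of $K$ in $E$ to $\R^N$. Assume that for each $b\in K$ the linear map $d_b\Phi\colon T_bB\oplus E_b\to\R^N$ restricts to a scalar positive immersion of $T_bB\times V_b$. Then, for all small $\eps>0$, the restriction of $\Phi$ to $\eps V$ is a scalar positive immersion at all points over $K$.
\end{prop}

\begin{proof}
Covering $K$ by finitely many small compact sets, we may assume that $B$ is open in $\R^\ell$ and that $V=B\times X$. For $b\in K$ and $(u,x)\in\R^\ell\times\R^m$ put
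\[
\Phi_{b,\eps}(u,x):=\eps^{-1}\big(\Phi(b+\eps u,\eps x)-\Phi(b,0)\big).
\]
As $\eps\to0$, the $2$-jets of $\Phi_{b,\eps}$ along $\{0\}\times X$ converge to those of $d_b\Phi$, uniformly in $b\in K$. So for small $\eps$, independent of $b$, the restriction of $\Phi_{b,\eps}$ to $\R^\ell\times X$ is a scalar positive immersion near $\{0\}\times X$. Up to a homothety and a reparametrization, this restriction is $\Phi|_{\eps V}$ near the fibre over $b$.
\end{proof}

\begin{exa}\label{tube}
Let $k\geq3$, let $\DD^{d+1}$ be the closed unit disc, and let $\Phi$ immerse a neighborhood of $\DD^{d+1}\times\{0\}\subset\R^{d+1}\times\R^k$ into $\R^N$. An injective linear map takes $\R^{d+1}\times\Sph^{k-1}$ to the orthogonal product of a flat factor and an ellipsoid of dimension $k-1\geq2$. Hence $\Phi$ is scalar positive on the tube $\DD^{d+1}\times\eps\Sph^{k-1}$ for all small $\eps$.
\end{exa}

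\begin{lem}\label{normal}
Let $B$ be closed and $m\geq2$. Assume that
\begin{enumerate}[(i)]
\item $N\geq2\ell+m$, or
\item $N=2\ell+m-1$ and $\beta(\ell+m)>m$.
\end{enumerate}
Then there are an immersion $\phi\colon B\to\R^N$ and a fibrewise isometric bundle map $\psi\colon E\to\nu_\phi$.
\end{lem}

\begin{proof}
We may take $B$ connected. Since $N\geq2\ell$, an immersion $\phi$ exists. The map $\psi$ is a section of a bundle over $B$ with fibre $V_m(\R^{N-\ell})$. In case (i) this fibre is $(\ell-1)$-connected, so a section exists.

In case (ii), which forces $\ell>2$, choose $E'$ such that $E\oplus E'$ is trivial of rank $s\geq2$. The bundle $\zeta:=\nu_\phi\oplus E'$ has rank $\ell+s-1$, and $TB\oplus E\oplus\zeta$ is trivial. The sphere bundle $\pi\colon Y\to B$ of $E\oplus\R$ is a closed $(\ell+m)$-manifold with stable normal bundle $\pi^*\zeta$. Massey's theorem \cite{Ma} states that the normal Stiefel--Whitney classes of a closed $j$-manifold vanish in degrees above $j-\beta(j)$. Thus $\pi^*w_\ell(\zeta)=0$, and since $\pi$ has a section, $w_\ell(\zeta)=0$.

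The only obstruction to finding $s$ pointwise independent sections of $\zeta$ is a class $\mathfrak o$ of degree $\ell$; see \cite[\S38]{Ste} or \cite[\S12]{MS} for the following properties. If $\ell$ is even, then $\mathfrak o=w_\ell(\zeta)$. If $\ell$ is odd, then $\mathfrak o$ has possibly twisted integer coefficients, satisfies $2\mathfrak o=0$, and reduces to $w_\ell(\zeta)$ modulo $2$. In the latter case the top cohomology group containing $\mathfrak o$ is $\ZZ$ or $\ZZ/2$, and reduction modulo $2$ is injective on its torsion. So $\mathfrak o=0$ in both cases, and $\zeta\cong\zeta'\oplus\R^s$ for some $\zeta'$. Adding $E$ gives $\nu_\phi\oplus\R^s\cong E\oplus\zeta'\oplus\R^s$. The rank of $\nu_\phi$ exceeds $\dim B$, so the trivial summand can be cancelled. An isomorphism $E\oplus\zeta'\cong\nu_\phi$, which can be chosen isometric, provides $\psi$.
\end{proof}

\begin{exa}\label{veronese}
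As in \cite[Example 2.7]{FH}, let $\KK=\CC$ or $\HH$, and let $G=\mathrm{PU}(3)\rtimes\ZZ/2$ or $\mathrm{PSp}(3)$, respectively. The traceless Hermitian $3\times3$ matrices over $\KK$, with the inner product $\operatorname{Re}\tr(AA')$, form a Euclidean space $\R^m$ with $m=8$ or $14$. The group $G$ acts orthogonally on it by conjugation, with $\ZZ/2$ acting by complex conjugation. Sending a line in $\KK^3$ to the traceless part of the orthogonal projection onto it embeds $\KK P^2$ equivariantly as a submanifold $X\subset\R^m$. The induced metric is $G$-invariant, hence a multiple of the Fubini--Study metric, and has positive scalar curvature.

Let $V\to B$ be a $\KK P^2$-bundle with structure group $G$ over a closed $\ell$-manifold, and put $n=\dim V$. Then $V$ lies in the associated vector bundle $E$ as in Setting \ref{bundle}. Given $\phi$ and $\psi$ as in Lemma \ref{normal}, let $\Phi(v):=\phi(b)+\psi(v)$ for $v\in E_b$. The map $d_b\Phi$ takes $T_bB\times V_b$ to the Riemannian product $\R^\ell\times X$, so Proposition \ref{scaling} yields a scalar positive immersion $V\to\R^N$. For $\KK=\HH$ we have $\ell=n-8$ and may take
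\[
N=2\ell+14=2n-2.
\]
For $\KK=\CC$ we have $\ell=n-4$ and may take
\[
N=2\ell+8=2n,\qquad\text{or}\qquad N=2n-1\ \text{ if }\beta(n+4)\geq9.
\]
\end{exa}

\section{Local deformation: A single neck profile}\label{sec:neck}

We now construct the neck that joins a scalar positive immersion to a thin tube.

\medskip

Let $f\colon M\to\R^N$ be a scalar positive immersion of an $n$-manifold. By \eqref{gauss} we have $|\tr\alpha_f|>|\alpha_f|$, so the unit normal field $\xi:=\tr\alpha_f/|\tr\alpha_f|$ is defined everywhere.

\begin{set}\label{framed}
Let $S\subset M$ be a $d$-sphere of codimension $k=n-d\geq3$ with a tubular neighborhood $S\times\R^k\subset M$, such that the coordinate fields of $\R^k$ form an orthonormal normal frame along $S$. Give $P:=S\times\R^k\times\R$ the product of the induced metric on $S$ and the Euclidean metrics, identify $S$ with $S\times\{0\}\times\{0\}$, and define
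\[
\Phi_0\colon P\to\R^N,\qquad\Phi_0(q,y,t):=f(q,y)+t\,\xi(q).
\]
\end{set}

Note that $d_q\Phi_0$ is a linear isometric embedding for every $q\in S$. In particular $\Phi_0$ is an immersion near $S$.

\begin{lem}\label{profile}
There are $c>0$ and a smooth nondecreasing function $h\colon\R\to[1,\infty)$ with $h(t)=1$ for $t\leq0$, with $h(t)=(ct)^{3/2}$ for $t\geq2/c$, and with
\[
0\leq hh''\leq\tfrac13\,(1+h'^2).
\]
\end{lem}

\begin{proof}
Mollifying $\max\{1,t\}$ gives a smooth convex function $w$ with $w(t)=1$ for $t\leq0$ and $w(t)=t$ for $t\geq2$. For $h(t):=w(ct)^{3/2}$ we compute
\[
hh''=\tfrac13h'^2+\tfrac32c^2\,(w^2w'')(ct).
\]
As $w^2w''$ is nonnegative and compactly supported, any small $c$ will do.
\end{proof}

For $\eps>0$ define the \emph{neck}
\[
\Sigma_\eps:=\{(q,y,t)\in P:\ |y|=\eps\,h(t/\eps)\}.
\]
For $t\leq0$ it is the cylinder $|y|=\eps$, and for $|y|\geq3\eps$ it is the graph
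\begin{equation}\label{graph}
t=c^{-1}\eps^{1/3}|y|^{2/3}.
\end{equation}

\begin{prop}[Neck estimate]\label{neck}
There is $\rho>0$ such that, for every $\eps>0$, the restriction $F:=\Phi_0|_{\Sigma_\eps}$ is a scalar positive immersion at all points with $|y|,|t|\leq\rho$.
\end{prop}

\begin{proof}
Let $\rho\leq1$ be so small that $\Phi_0$ is an immersion on $\{|y|,|t|\leq\rho\}$. Fix a point $p=(q,r\omega,t)\in\Sigma_\eps$ with $|\omega|=1$ and $0<r\leq\rho$, $|t|\leq\rho$. We identify both $T_pP$ and $T_qP$ with $T_qS\oplus\R^k\oplus\R$. All implied constants below are independent of $p$, of $\eps$ and of the small number $\rho$.

\smallskip
\emph{The neck inside $P$.} Choose an orthonormal basis $e_1,\dots,e_n$ of $T_qM=T_qS\oplus\R^k$ with $e_1,\dots,e_d\in T_qS$ and $e_n=\omega$. Define $\theta\in(0,\pi/2]$ by $\cot\theta=h'(t/\eps)$. An orthonormal basis of $T_p\Sigma_\eps$ and a unit normal are given by
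\[
v_i:=e_i\ \ (i<n),\qquad v_n:=\cos\theta\,\omega+\sin\theta\,\partial_t,\qquad\eta:=\cos\theta\,\partial_t-\sin\theta\,\omega.
\]
Since $\Sigma_\eps$ is the product of $S$ and a hypersurface of revolution in $\R^{k+1}$, its second fundamental form in $P$ with respect to $\eta$ has the matrix
\[
A=\diag(\underbrace{0,\dots,0}_{d},\underbrace{\sigma,\dots,\sigma}_{k-1},\kappa),\qquad
\sigma=\frac{\sin\theta}{r},\qquad\kappa=-\sigma\,\frac{hh''}{1+h'^2}(t/\eps).
\]
Lemma \ref{profile} gives $-\sigma/3\leq\kappa\leq0$. Hence $|A|=O(\sigma)$ and $\tr A>0$, and as $k\geq3$,
\begin{equation}\label{model}
Q(A)=(k-1)\,\sigma\,\big((k-2)\sigma+2\kappa\big)\geq\tfrac23\sigma^2.
\end{equation}
In particular $\tr A>|A|$. Moreover, $\sin\theta=r\sigma$ implies
\begin{equation}\label{angle}
\theta=O(\rho\sigma).
\end{equation}

\smallskip
\emph{The neck inside $\R^N$.} Let $\Pi$ be the orthogonal projection of $\R^N$ onto the normal space of $F$ at $p$. By the chain rule,
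\[
\alpha_F(v_i,v_j)=\Pi\big((\nabla d\Phi_0)_p(v_i,v_j)\big)+A_{ij}\,\Pi\big(d_p\Phi_0(\eta)\big).
\]
We have $d_p\Phi_0=d_q\Phi_0+O(\rho)$ and $(\nabla d\Phi_0)_p=(\nabla d\Phi_0)_q+O(\rho)$. Since $d_q\Phi_0$ is isometric, the vector
\[
Z:=d_q\Phi_0(\eta)=\cos\theta\,\xi(q)-\sin\theta\,d_qf(\omega)
\]
has length one and is orthogonal to all $d_q\Phi_0(v_i)$. Therefore $\Pi(d_p\Phi_0(\eta))=Z+O(\rho)$.

Next, $v_i=e_i+O(\theta)$, so $\Pi$ differs by $O(\rho+\theta)$ from the projection onto the normal space of $f$ at $q$. The latter projection takes $(\nabla d\Phi_0)_q(e_i,e_j)$ to $a_{ij}:=\alpha_f(e_i,e_j)$, because $\Phi_0=f$ on the totally geodesic slice $\{t=0\}$. Using \eqref{angle} we obtain
\[
\alpha_F(v_i,v_j)=a_{ij}+O(\rho+\theta)+A_{ij}\big(Z+O(\rho)\big)=a_{ij}+A_{ij}Z+O\big(\rho(1+\sigma)\big).
\]
In the metric induced by $F$ the Gram matrix of the $v_i$ is $\delta_{ij}+O(\rho)$. As $a_{ij}+A_{ij}Z=O(1+\sigma)$, the Gauss equation gives
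\begin{equation}\label{approx}
\scal_F(p)=Q(a+AZ)+O\big(\rho(1+\sigma^2)\big).
\end{equation}

\smallskip
\emph{The mixed term.} The vectors $a_{ij}$ are orthogonal to $d_qf(\omega)$, and $\tr a=|\tr a|\,\xi(q)$. Hence
\[
Q(a+AZ)=Q(a)+Q(A)+2\cos\theta\,\Big(|\tr a|\,\tr A-\sum_{i,j}\langle a_{ij},\xi(q)\rangle A_{ij}\Big).
\]
By the Cauchy--Schwarz inequality the sum is at most $|a|\,|A|$. Since $|\tr a|>|a|$, $\tr A>|A|$ and $\cos\theta\geq0$, the last term is nonnegative. With $Q(a)=\scal_f(q)$, \eqref{model} and \eqref{approx} we arrive at
\[
\scal_F(p)\geq\min_S\scal_f+\tfrac23\sigma^2-C\rho\,(1+\sigma^2)
\]
for some constant $C$. This is positive as soon as $C\rho<\min\{\min_S\scal_f,\,2/3\}$.
\end{proof}

\begin{rem}
The corresponding estimate in \cite[Proposition 4.8]{FH} gives positivity only for large $\sigma$, which is why $f$ is first deformed there; see \cite[Remark 4.13]{FH}. Here $\Phi_0$ contains $f(q,y)$ itself instead of its linearization in $y$. Thus the term $\scal_f$ survives, and the term linear in $\sigma$ has a sign. That sign is the classical reverse Cauchy--Schwarz inequality for the Lorentzian form $Q$, a special case of which is used in \cite[Lemma 3.2]{FH}. The exponent $3/2$ is chosen below the exponent $2$ of the Schwarzschild profile $1+t^2/4$, for which $Q(A)=0$ when $k=3$.
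\end{rem}

\section{Extrinsic surgery and bordism}\label{sec:surgery}

It remains to close up the neck with a tube and to apply the bordism theorems.

\medskip

We stay in Setting \ref{framed} and identify $S$ with the unit sphere $\Sph^d\subset\R^{d+1}$. Writing $x=(1+t)q$, we regard $\{t>-1\}\subset P$ as an open subset of $\R^{d+1}\times\R^k$ with coordinates $(x,y)$. The following lemma supplies the handle, essentially as in \cite[Section 5]{FH}.

\begin{lem}\label{handle}
If $N\geq n+d+2$, then some neighborhood of $\DD^{d+1}\times\{0\}$ in $\R^{d+1}\times\R^k$ has an immersion $\Phi$ into $\R^N$ that equals $\Phi_0$ near $\Sph^d\times\{0\}$.
\end{lem}

\begin{proof}
As $N\geq2(d+1)$, there is an immersion $\phi\colon\R^{d+1}\to\R^N$ with $\phi(x)=\Phi_0(x,0)$ near $\Sph^d$. For $x$ near $\Sph^d$ the vectors $E_i(x):=\partial_{y_i}\Phi_0(x,0)$, $1\leq i\leq k$, are linearly independent modulo the image of $d_x\phi$. The $k$-tuples with this property form a bundle over $\R^{d+1}$ whose fibre is homotopy equivalent to $V_k(\R^{N-d-1})$. This space is $(N-n-2)$-connected, hence $d$-connected. So the $E_i$ extend, with the same property, from a smaller neighborhood of $\Sph^d$ to a neighborhood of $\DD^{d+1}$.

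The map $\Phi_1(x,y):=\phi(x)+\sum y_iE_i(x)$ is an immersion along $\{y=0\}$, and at points $(x,0)$ with $x$ near $\Sph^d$ it has the same $1$-jet as $\Phi_0$. Let $\lambda(x)$ be a cut-off function supported there and equal to $1$ near $\Sph^d$. Then $\Phi:=\Phi_1+\lambda\,(\Phi_0-\Phi_1)$ has the same $1$-jet as $\Phi_1$ along $\{y=0\}$, and is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surgery}]
The manifold $\hat M$ depends only on the isotopy class of the tubular neighborhood $S\times\R^k$ used for the surgery. By Gram--Schmidt and the uniqueness of tubular neighborhoods we may therefore assume that we are in Setting \ref{framed}. Take $\Phi$ from Lemma \ref{handle} and $\rho<1$ from Proposition \ref{neck}. Decrease $\rho$ so that $\Phi=\Phi_0$ near $\{|y|,|t|\leq\rho\}$ and so that $S\times\{|y|\leq\rho\}$ lies in the prescribed neighborhood of $S$. Fix a smooth $\chi\colon\R\to[0,1]$ equal to $1$ on $(-\infty,\rho/2]$ and to $0$ near $[\rho,\infty)$.

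For $0<\eps<\rho/6$ let $H_\eps\subset\R^{d+1}\times\R^k$ be the union of
\begin{enumerate}[(a)]
\item the tube $\DD^{d+1}\times\eps\Sph^{k-1}$,
\item the piece $\Sigma_\eps\cap\{t\geq0,\ |y|\leq\rho/2\}$ of the neck, and
\item the graph $t=c^{-1}\eps^{1/3}\chi(|y|)\,|y|^{2/3}$ over $S\times\{\rho/2\leq|y|\leq\rho\}$.
\end{enumerate}
By Lemma \ref{profile} and \eqref{graph} this is a smooth hypersurface, which lies in $\{t=0\}$ near its boundary $S\times\{|y|=\rho\}$. It arises by rotating an arc from $(0,\eps)$ to $(1,\rho)$ in the $(|x|,|y|)$-quadrant, so it is $\mathrm O(d+1)\times\mathrm O(k)$-equivariantly diffeomorphic to $\DD^{d+1}\times\Sph^{k-1}$. Hence
\[
\hat M\approx\big(M\setminus(S\times\{|y|<\rho\})\big)\cup H_\eps.
\]
On (b) and (c) we have $0\leq t\leq c^{-1}\eps^{1/3}$, so for small $\eps$ these pieces lie in $\{|y|,|t|\leq\rho\}$. As $\Phi_0(q,y,0)=f(q,y)$, the maps $f$ and $\Phi|_{H_\eps}$ then combine to a smooth map $\hat f\colon\hat M\to\R^N$.

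For small $\eps$ this map is a scalar positive immersion on (a) by Example \ref{tube}, and on (b) by Proposition \ref{neck}. On (c) it is given by
\[
(q,y)\mapsto f(q,y)+c^{-1}\eps^{1/3}\chi(|y|)\,|y|^{2/3}\,\xi(q).
\]
On the fixed compact set $S\times\{\rho/2\leq|y|\leq\rho\}$ this converges to $f$ in $C^2$ as $\eps\to0$, so it too is a scalar positive immersion for small $\eps$.
\end{proof}

The three topological results needed for Theorem \ref{main} are the following.
\begin{enumerate}[(T1)]
\item A closed spin manifold with vanishing $\alpha$-invariant is spin bordant to the total space of an $\HP^2$-bundle with structure group $\mathrm{PSp}(3)$ over a closed, possibly empty, manifold (Kreck--Stolz \cite[Proposition 3.3]{KS}).
\item A closed oriented manifold of positive dimension is oriented bordant to the total space of a $\CP^2$-bundle with structure group $\mathrm{PU}(3)\rtimes\ZZ/2$ over a closed, possibly empty, manifold (F\"uhring \cite[Theorem 1.1]{Fu}).
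\item Let $M$ be closed and simply connected of dimension at least $5$, and let $V$ be closed and nonempty. If $M$ is spin and spin bordant to $V$, or not spin and oriented bordant to $V$, then finitely many surgeries of codimension at least $3$ lead from $V$ to $M$ (Gromov--Lawson \cite[proofs of Theorems B and C]{GL}).
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}]
Let $V$ be the total space given by (T1) if $M$ is spin, and by (T2) otherwise. If $V$ is empty, replace it by the round sphere $\Sph^n\subset\R^{n+1}$. By Example \ref{veronese}, $V$ has a scalar positive immersion into $\R^N$, with $N$ as in the theorem. By (T3), $M$ arises from $V$ through surgeries on spheres of dimensions $d\leq n-3$. For each of them $n+d+2\leq2n-1\leq N$, so Theorem \ref{surgery} applies at every step.
\end{proof}

\begin{thebibliography}{FHH}

\bibitem[BH]{BH} C. B\"ar and B. Hanke, \emph{Local flexibility for open partial differential relations}, Comm. Pure Appl. Math. \textbf{75} (2022), 1377--1415.

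\bibitem[Co]{Co} R. L. Cohen, \emph{The immersion conjecture for differentiable manifolds}, Ann. of Math. \textbf{122} (1985), 237--328.

\bibitem[FH]{FH} L. A. Florit and B. Hanke, \emph{Scalar positive immersions}, arXiv:1910.06290.

\bibitem[FHH]{FHH} G. Frenck, B. Hanke and S. Hirsch, \emph{Surgery and total mean curvature}, arXiv:2601.10617.

\bibitem[F\"u]{Fu} S. F\"uhring, \emph{Bordism and projective space bundles}, arXiv:2006.15394.

\bibitem[Gr]{Gr} M. Gromov, \emph{Four lectures on scalar curvature}, arXiv:1908.10612.

\bibitem[GL]{GL} M. Gromov and H. B. Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. \textbf{111} (1980), 423--434.

\bibitem[Hi]{Hi} N. Hitchin, \emph{Harmonic spinors}, Adv. Math. \textbf{14} (1974), 1--55.

\bibitem[KS]{KS} M. Kreck and S. Stolz, \emph{$\HP^2$-bundles and elliptic homology}, Acta Math. \textbf{171} (1993), 231--261.

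\bibitem[LM]{LM} H. B. Lawson and M.-L. Michelsohn, \emph{Embedding and surrounding with positive mean curvature}, Invent. Math. \textbf{77} (1984), 399--419.

\bibitem[Ma]{Ma} W. S. Massey, \emph{On the Stiefel--Whitney classes of a manifold}, Amer. J. Math. \textbf{82} (1960), 92--102.

\bibitem[MS]{MS} J. Milnor and J. Stasheff, \emph{Characteristic classes}, Ann. of Math. Studies 76, Princeton University Press, 1974.

\bibitem[Na]{Na} J. Nash, \emph{The imbedding problem for Riemannian manifolds}, Ann. of Math. \textbf{63} (1956), 20--63.

\bibitem[SY]{SY} R. Schoen and S.-T. Yau, \emph{On the structure of manifolds with positive scalar curvature}, Manuscripta Math. \textbf{28} (1979), 159--183.

\bibitem[Ste]{Ste} N. Steenrod, \emph{The topology of fibre bundles}, Princeton University Press, 1951.

\bibitem[Sto]{St} S. Stolz, \emph{Simply connected manifolds of positive scalar curvature}, Ann. of Math. \textbf{136} (1992), 511--540.

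\bibitem[Wh]{Wh} H. Whitney, \emph{Differentiable manifolds}, Ann. of Math. \textbf{37} (1936), 645--680.

\end{thebibliography}

\end{document}
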